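\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\title{Averaged Convexity and Simplicial Hyperelasticity\\ without Young Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\sx}{\boldsymbol{\mathsf{x}}}
\newcommand{\sy}{\boldsymbol{\mathsf{y}}}
\newcommand{\sz}{\boldsymbol{\mathsf{z}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\NW}{NW^{1,p}_{\nu,\mu}}
\renewcommand{\O}{\Omega}
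\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\begin{document}

\maketitle

\begin{abstract}
Evgrafov and Pedregal recently proved that multipoint energies with nonnegative normal integrands are sequentially weakly lower semicontinuous on \(L^p\), \(1\le p<\infty\), under particle-wise averaged convexity.
From this they derived the existence of minimizers in simplicial hyperelasticity.
Their argument rests on the theory of Young measures and on the randomization of probability kernels.

We give an elementary proof under the same hypotheses, by induction on the number of particles whose values vary along the sequence.
The induction step consists of one diagonal extraction and one pointwise minimization.
We then deduce the existence theorems, and extend the one based on averaged convexity to \(p=1\).
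\end{abstract}

\section{Introduction and motivation}
\label{sec:intro}

Bond-based peridynamics~\cite{Silling} stores energy in pairs of material points, and continuum-kinematics-inspired peridynamics~\cite{Javili} adds contributions from triples and quadruples.
Both lead to functionals
\begin{equation}\label{eq:E}
  E(\bu)=\int_{\O^{m+1}} w\bigl(\sx,\bu(\bx_0),\ldots,\bu(\bx_m)\bigr)\dd\sx,
  \qquad \sx=(\bx_0,\ldots,\bx_m),
\end{equation}
where \(\O\subset\R^N\) is bounded and \(\bu:\O\to\R^d\).
In the simplicial hyperelasticity of Evgrafov and Pedregal~\cite{EP}, which has its origins in~\cite{Pedregal20}, the integrand is \(W(\bx_0,\bH,\bu(\bx_0),\bD\bu(\bx_0;\bH))\).
Here \(\bH\in\R^{N\times m}\) has columns \(\bh_i=\bx_i-\bx_0\), and
\begin{equation}\label{eq:D}
  \bD\bu(\bx;\bH)=[\bu(\bx+\bh_1)-\bu(\bx),\ldots,\bu(\bx+\bh_m)-\bu(\bx)]\,\bH^\dagger
\end{equation}
is the simplicial gradient, with \(\bH^\dagger\) the Moore--Penrose inverse.

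Unless the energy provides compactness in \(L^p\), the central question for the direct method is whether \(E\) is weakly lower semicontinuous.
For double integrals, Pedregal~\cite{Pedregal97} approached this question through products of Young measures; see also~\cite{BP,BM18}.
Elbau~\cite[Theorem~11]{Elbau} showed, for continuous integrands subject to growth bounds, that the right condition is convexity in one particle after the other has been integrated out.
This condition was applied to peridynamics in~\cite{BM14}.
The principal analytical result of~\cite{EP}, Theorem~5.2 there, proves its sufficiency for any number of particles and for all nonnegative normal integrands.
No upper bound is imposed, and the value \(+\infty\) is allowed, as it must be for orientation-preserving materials.

The proof in~\cite{EP} calls on five results about measure-valued maps: the existence of a Young measure, the identification of its barycenter, the product property, the lower-bound theorem for normal integrands, and the randomization lemma for probability kernels.
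The last one serves to carry the convexity hypothesis over from functions to parametrized measures, so that Jensen's inequality can be iterated.

The purpose of this note is to prove the same theorem with none of these five results.
We allow a different function at each particle, and treat one particle at a time.
If \(w\) is replaced by a bounded Lipschitz minorant and the other particles are integrated out, the resulting functionals converge \emph{uniformly} along a subsequence.
What remains is a statement about single integrals, which we prove by minimizing under the integral sign.
Convexity is used once, to obtain an affine minorant.
The textbook facts that we need already occur inside the usual proofs of the results just listed and of Jensen's inequality.

The individual devices have precedents.
Limits of partially integrated densities appear in Elbau's proof, where they are computed with Young measures under an upper growth bound.
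Our diagonal extraction is the weak-\(*\) compactness step that opens the construction of Young measures in~\cite{Ball}, although we never have to identify its limit.
Minimization under the integral sign is Rockafellar's method for computing conjugates of integral functionals~\cite{Rockafellar}.
Our contribution is the induction that combines them.

Section~\ref{sec:lsc} contains the whole proof of lower semicontinuity.
In Section~\ref{sec:existence} we deduce the existence theorems of~\cite{EP}, without assuming any result of that paper.
Section~\ref{sec:conclusion} treats the exponent \(p=1\).

%=====================================================
\section{Weak lower semicontinuity}
\label{sec:lsc}

\subsection{Averaged convexity and standard tools}

Throughout this section \(\O\subset\R^N\) is bounded and measurable, \(m\ge1\), \(1\le p<\infty\), and \(X=L^p(\O;\R^d)\).
Elements of \(X\) are represented by Borel functions.
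An integrand \(w(\sx,\sy)\) is \emph{normal} if it is Lebesgue\(\,\otimes\,\)Borel measurable and is lower semicontinuous in \(\sy\) for almost every \(\sx\).

\begin{definition}[Particle-wise averaged convexity~\cite{EP}]
\label{def:avg}
  A normal integrand \(w:\O^{m+1}\times(\R^d)^{m+1}\to[0,+\infty]\) has this property if, for each \(k\in\{0,\ldots,m\}\) and each choice of \(\bv_i\in X\), \(i\ne k\), the function
  \[
    \by\longmapsto\int_{\O^m} w\bigl(\sx,\bv_0(\bx_0),\ldots,\bv_{k-1}(\bx_{k-1}),\by,\bv_{k+1}(\bx_{k+1}),\ldots,\bv_m(\bx_m)\bigr)\prod_{i\ne k}\mathrm{d}\bx_i
  \]
  is convex for almost every \(\bx_k\in\O\).
\end{definition}

Inserting \(\by=\bv_k(\bx_k)\) and integrating in \(\bx_k\), we see that the functional
\begin{equation}\label{eq:J}
  J(\bv_0,\ldots,\bv_m)=\int_{\O^{m+1}} w\bigl(\sx,\bv_0(\bx_0),\ldots,\bv_m(\bx_m)\bigr)\dd\sx
\end{equation}
is then convex in each of its arguments.
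This is all that we shall use of Definition~\ref{def:avg}.
Note that \(E(\bu)=J(\bu,\ldots,\bu)\), and that \(J\) is lower semicontinuous in the norm topology by Fatou's lemma.

Apart from basic integration theory, we rely on three facts.
\begin{enumerate}
  \item[(a)] A convex, norm lower semicontinuous function \(X\to[0,+\infty]\) is the supremum of its continuous affine minorants~\cite[Theorem~1.11]{Brezis}.
  \item[(b)] If \((a_j)\) converges weakly in \(L^1(\O)\), then \(\sup_j\int_\O(|a_j|-R)^+\dd\bx\to0\) as \(R\to\infty\)~\cite[Theorem~4.30]{Brezis}.
  \item[(c)] The infimum over \(\sy\) of a normal integrand is a Lebesgue measurable function of \(\sx\)~\cite[Corollary~14.34 and Theorem~14.37]{RW}.
\end{enumerate}

\subsection{One particle}

We begin with single integrals.
The integrands in the next lemma need not be convex.

\begin{lemma}[Convex lower bounds pass to weak limits]
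\label{lem:one}
  Let \(0\le f_1\le f_2\le\cdots\) be bounded functions on \(\O\times\R^d\), measurable in the first variable and continuous in the second, and put \(I_\ell(\bv)=\int_\O f_\ell(\bx,\bv(\bx))\dd\bx\).
  Let \(F:X\to[0,+\infty]\) be convex and norm lower semicontinuous, with \(F\le\sup_\ell I_\ell\) on \(X\).
  If \(\bu_j\rightharpoonup\bu\) in \(X\), then
  \[
    F(\bu)\le\sup_\ell\,\liminf_{j\to\infty}I_\ell(\bu_j).
  \]
\end{lemma}

\begin{proof}
  By (a), it is enough to prove the inequality with \(F\) replaced by an affine minorant \(A(\bv)=c+\int_\O\bxi\cdot\bv\dd\bx\), where \(\bxi\in L^{p'}(\O;\R^d)\).
  Fix \(\varepsilon,R>0\), and set
  \[
    g_\ell(\bx,\by)=f_\ell(\bx,\by)+\varepsilon|\by|^p-\min\{\bxi(\bx)\cdot\by,R\},
    \qquad
    h_\ell(\bx)=\min_{\by\in\R^d}g_\ell(\bx,\by).
  \]
  The minimum exists because \(g_\ell\ge\varepsilon|\by|^p-R\), and it is measurable because it equals the infimum over rational \(\by\).
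  The functions \(h_\ell\ge-R\) increase to a limit \(h\).
  We claim that
  \begin{equation}\label{eq:h}
    \int_\O h\dd\bx\ge c.
  \end{equation}
  We may assume that \(h\) is integrable.
  Then, for almost every \(\bx\), the sets \(\{\by:g_\ell(\bx,\by)\le h(\bx)\}\) are nonempty, compact, and decreasing in \(\ell\), so their intersection \(K(\bx)\) is nonempty and compact.
  A closed cube \(Q\) meets \(K(\bx)\) exactly when \(\min_Q g_\ell(\bx,\cdot)\le h(\bx)\) for all \(\ell\), which is a measurable condition on \(\bx\).
  In a fixed enumeration of the closed dyadic cubes, take the first unit cube that meets \(K(\bx)\), then the first of its \(2^d\) children that does so, and so on.
  The centres converge to a point \(\bv(\bx)\in K(\bx)\) that depends measurably on \(\bx\).
  By the definition of \(K(\bx)\),
  \[
    \varepsilon|\bv|^p\le h+R
    \qquad\text{and}\qquad
    f_\ell(\cdot,\bv)\le h+\bxi\cdot\bv\quad\text{for all }\ell.
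  \]
  Thus \(\bv\in X\), and \(A(\bv)\le\sup_\ell I_\ell(\bv)\le\int_\O(h+\bxi\cdot\bv)\dd\bx\), which gives~\eqref{eq:h}.

  Integrating the inequality \(g_\ell(\bx,\bu_j(\bx))\ge h_\ell(\bx)\), we now obtain
  \[
    I_\ell(\bu_j)\ge\int_\O h_\ell\dd\bx+\int_\O\bxi\cdot\bu_j\dd\bx-\rho,
    \qquad
    \rho=\sup_i\Bigl(\varepsilon\|\bu_i\|_X^p+\int_\O(\bxi\cdot\bu_i-R)^+\dd\bx\Bigr).
  \]
  Let \(j\to\infty\) and then \(\ell\to\infty\).
  Monotone convergence and~\eqref{eq:h} yield \(\sup_\ell\liminf_jI_\ell(\bu_j)\ge A(\bu)-\rho\).
  Finally, \((\bu_j)\) is bounded in \(X\) and \((\bxi\cdot\bu_j)\) converges weakly in \(L^1(\O)\).
  Hence, by (b), \(\rho\to0\) as \(\varepsilon\to0\) and \(R\to\infty\).
\end{proof}

\subsection{Several particles}

The first assertion below is~\cite[Theorem~5.2]{EP}.

\begin{theorem}[Weak lower semicontinuity]
\label{thm:lsc}
  Let \(1\le p<\infty\), and let \(w:\O^{m+1}\times(\R^d)^{m+1}\to[0,+\infty]\) be a normal integrand.
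  If \(w\) satisfies particle-wise averaged convexity, then \(E\) is sequentially weakly lower semicontinuous on \(X\).
  More generally, \(J\) is sequentially weakly lower semicontinuous on \(X^{m+1}\) whenever it is convex in each argument.
\end{theorem}

\begin{proof}
  It suffices to prove the second assertion.
  For \(\ell=1,2,\ldots\), consider the usual Lipschitz approximations
  \[
    w_\ell(\sx,\sy)=\min\Bigl\{(\ell-|\sy|)^+,\ \inf_{\sz}\bigl[w(\sx,\sz)+\ell|\sy-\sz|\bigr]\Bigr\}.
  \]
  They take values in \([0,\ell]\), are \(\ell\)-Lipschitz in \(\sy\), vanish for \(|\sy|\ge\ell\), and are measurable in \(\sx\) by (c).
  They increase to \(w\) wherever \(w(\sx,\cdot)\) is lower semicontinuous.
  Setting \(w=0\) for \(\sx\) in a suitable null set, which does not change \(J\), we may assume that every \(w_\ell\) is Borel.
  Let \(J_\ell\) be the functional~\eqref{eq:J} with \(w_\ell\) in place of \(w\).
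  We shall show that
  \begin{equation}\label{eq:claim}
    J(\bV)\le\sup_\ell\,\limsup_{j\to\infty}J_\ell(\bV_j)
    \qquad\text{whenever }\bV_j\rightharpoonup\bV\text{ in }X^{m+1}.
  \end{equation}
  Since \(J_\ell\le J\), the theorem follows by applying~\eqref{eq:claim} to a subsequence that realizes \(\liminf_jJ(\bV_j)\).

  We argue by induction on the number of components of \(\bV_j\) that depend on \(j\).
  If there are none, \eqref{eq:claim} is the monotone convergence theorem.
  Otherwise, relabel the particles so that the first component depends on \(j\), and write \(\bV_j=(\bu_j,\bZ_j)\) and \(\bV=(\bu,\bZ)\).
  We are free to pass to a subsequence, since this does not increase the right-hand side of~\eqref{eq:claim}.

  \medskip
  \emph{Integrating out the other particles.}
  For \(\sx'=(\bx_1,\ldots,\bx_m)\), let \(\bZ_j(\sx')\in\R^{dm}\) be obtained by evaluating the \(i\)-th component of \(\bZ_j\) at \(\bx_i\).
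  The linear functionals
  \[
    T_j\psi=\int_{\O^m}\psi\bigl(\sx',\bZ_j(\sx')\bigr)\dd\sx'
  \]
  have norm at most \(|\O|^m\) on the separable space \(L^1(\O^m;C_0(\R^{dm}))\).
  After a diagonal extraction, \(T_j\psi\) therefore converges for every \(\psi\) in this space.
  Choosing \(\psi=w_\ell(\bx,\cdot,\by,\cdot)\), we find that
  \[
    f_{\ell,j}(\bx,\by)=\int_{\O^m}w_\ell\bigl(\bx,\sx',\by,\bZ_j(\sx')\bigr)\dd\sx'
  \]
  has a limit \(f_\ell(\bx,\by)\) as \(j\to\infty\), for every \(\ell\), \(\bx\in\O\), and \(\by\in\R^d\).
  The functions \(f_{\ell,j}\), and hence \(f_\ell\), are Borel, nondecreasing in \(\ell\), \([0,\ell]\)-valued, \(\ell\)-Lipschitz in \(\by\), and zero for \(|\by|\ge\ell\).
  The last two properties make the convergence uniform in \(\by\).
  With \(I_\ell\) as in Lemma~\ref{lem:one}, Fubini's theorem and dominated convergence give, for each \(\ell\),
  \begin{equation}\label{eq:uniform}
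    \sup_{\bv\in X}\bigl|J_\ell(\bv,\bZ_j)-I_\ell(\bv)\bigr|
    \le\int_\O\sup_{\by}\bigl|f_{\ell,j}(\bx,\by)-f_\ell(\bx,\by)\bigr|\dd\bx
    \longrightarrow0 .
  \end{equation}

  \medskip
  \emph{The induction step.}
  The function \(F(\bv)=J(\bv,\bZ)\) is convex and norm lower semicontinuous.
  For fixed \(\bv\in X\), the sequence \((\bv,\bZ_j)\) has fewer components depending on \(j\) than the original one.
  The induction hypothesis and~\eqref{eq:uniform} thus give \(F(\bv)\le\sup_\ell I_\ell(\bv)\).
  By Lemma~\ref{lem:one}, and by~\eqref{eq:uniform} once more,
  \[
    J(\bV)=F(\bu)\le\sup_\ell\,\liminf_{j\to\infty}I_\ell(\bu_j)
    =\sup_\ell\,\liminf_{j\to\infty}J_\ell(\bu_j,\bZ_j).
  \]
  This proves~\eqref{eq:claim}.
\end{proof}

%=====================================================
\section{Existence of minimizers}
\label{sec:existence}

The passage from Theorem~\ref{thm:lsc} to existence follows the strategy of~\cite{EP}, except that we apply the direct method in \(X\) itself.
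We include the details to keep the note self-contained.

\subsection{Weighted spaces and edge marginals}

We first recall the setting of~\cite[Section~4]{EP}.
Let \(\O\) be bounded, open, and connected, and let \(1\le m\le N\).
Let \(\nu\) be a locally finite Borel measure on \((0,\infty)\), and let \(\mu\) be a Borel probability measure on the matrices \(\bS=[\bS_1,\ldots,\bS_m]\in\R^{N\times m}\) of rank \(m\) and Frobenius norm \(|\bS|_F=1\).
For \(\bx\in\O\), denote by \(\Lambda_{\bx}\) the restriction of \(\nu\otimes\mu\) to the pairs \((r,\bS)\) with \(\bx+r\bS_i\in\O\) for all \(i\).
The weighted seminorm and the total edge marginal are
\[
  [\bv]^p=\int_\O\int|\bD\bv(\bx;r\bS)|_F^p\dd\Lambda_{\bx}(r,\bS)\dd\bx,
  \qquad
  \kappa_{\bx}(B)=\sum_{i=1}^m\Lambda_{\bx}\{(r,\bS):r\bS_i\in B\}.
\]
The space \(\NW=\{\bv\in X:[\bv]<\infty\}\) carries the norm \((\|\bv\|_X^p+[\bv]^p)^{1/p}\).
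For an exponent \(\gamma\ge0\), consider the condition that there exist \(c,\delta>0\) with
\begin{equation}\label{eq:marginal}
  \mathrm{d}\kappa_{\bx}(\bh)\ge c\,\chi_{(\O-\bx)\cap B_\delta(\boldsymbol{0})}(\bh)\,|\bh|^{p-\gamma}\dd\bh
  \qquad\text{for almost every }\bx\in\O.
\end{equation}
Since \(\bS^\dagger\bS\) is the identity, \eqref{eq:D} gives \(\bv(\bx+r\bS_i)-\bv(\bx)=\bD\bv(\bx;r\bS)\,r\bS_i\).
Each of the \(m\) difference quotients along the edges is therefore at most \(|\bD\bv(\bx;r\bS)|_F\).
Summing their \(p\)-th powers and integrating, we see, as in~\cite{EP}, that~\eqref{eq:marginal} implies
\begin{equation}\label{eq:two-point}
  \int_\O\int_{\O\cap B_\delta(\bx)}\frac{|\bv(\bx')-\bv(\bx)|^p}{|\bx'-\bx|^{\gamma}}\dd\bx'\dd\bx\le\frac mc\,[\bv]^p .
\end{equation}
The same integral over the pairs with \(|\bx'-\bx|\ge\delta\) is at most \(2^p|\O|\delta^{-\gamma}\|\bv\|_X^p\).
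Consequently, for \(0<s<1\),
\begin{equation}\label{eq:embedding}
  \NW\hookrightarrow W^{s,p}(\O;\R^d)\quad\text{continuously if \eqref{eq:marginal} holds with }\gamma=N+sp.
\end{equation}

\subsection{The Dirichlet problem}

Fix a measurable set \(\O_D\subset\O\) with \(|\O_D|>0\) and a function \(\bu_D\in\NW\), and let
\[
  \mathcal{A}=\{\bv\in\NW:\bv=\bu_D\text{ a.e.\ on }\O_D\},
  \qquad
  \mathcal{A}_M=\{\bv\in\mathcal{A}:[\bv]\le M\}.
\]

\begin{proposition}[Sublevel sets of the seminorm]
\label{prop:sublevel}
  Suppose that~\eqref{eq:marginal} holds with \(\gamma=0\), and let \(0\le M<\infty\).
  Then \(\mathcal{A}_M\) is convex and bounded in \(X\), and it contains every \(\bv\in X\) that is an almost everywhere limit of its elements.
\end{proposition}

\begin{proof}
  Convexity is clear.
  If \(\bv_j\to\bv\) almost everywhere, then for each \((r,\bS)\) we have \(\bD\bv_j(\bx;r\bS)\to\bD\bv(\bx;r\bS)\) for almost every \(\bx\) at which these are defined.
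  Tonelli's theorem and Fatou's lemma give \([\bv]\le\liminf_j[\bv_j]\).
  The condition on \(\O_D\) also passes to the limit.

  Boundedness follows from the chain argument customary for nonlocal Poincar\'e inequalities; compare~\cite{AMRT}.
  Write \(\O\) as a finite union of nonempty open sets \(U_i\) of diameter less than \(\delta\).
  For measurable \(B\subset U_i\) and \(\bv\in\mathcal{A}_M\), the triangle inequality in \(L^p(B\times U_i)\) and~\eqref{eq:two-point} yield
  \[
    |B|^{1/p}\|\bv\|_{L^p(U_i)}\le(m/c)^{1/p}M+|\O|^{1/p}\|\bv\|_{L^p(B)}.
  \]
  The choice \(B=\O_D\cap U_i\) shows that \(\mathcal{A}_M\) is bounded in \(L^p(U_i)\) for at least one \(i\).
  The choice \(B=U_i\cap U_k\) transfers such a bound from \(U_k\) to any \(U_i\) that meets it.
  As \(\O\) is connected, every \(U_i\) is reached.
\end{proof}

The next statement collects Corollaries~5.8, 5.11, and~5.12 of~\cite{EP}.

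\begin{theorem}[Existence]
\label{thm:existence}
  Let \(w\) be a nonnegative normal integrand, and let~\eqref{eq:marginal} hold with \(\gamma=0\).
  Suppose that \(E\) is finite at some point of \(\mathcal{A}\), and that \(E(\bv)\ge c_0[\bv]^p-C_0\) on \(\mathcal{A}\) for some \(c_0>0\) and \(C_0\ge0\).
  Then \(E\) has a minimizer in \(\mathcal{A}\) in each of the following cases:
  \begin{enumerate}
    \item \(1<p<\infty\), and \(w\) satisfies particle-wise averaged convexity;
    \item \(1\le p<\infty\), and \(\NW\) is compactly embedded in \(X\).
  \end{enumerate}
  The second case applies if, for some \(s\in(0,1)\), condition~\eqref{eq:marginal} holds with \(\gamma=N+sp\) and \(W^{s,p}(\O;\R^d)\) is compactly embedded in \(X\).
\end{theorem}

\begin{proof}
  Take a minimizing sequence \((\bu_j)\) with bounded energies.
  It lies in some \(\mathcal{A}_M\), which by Proposition~\ref{prop:sublevel} is bounded, convex, and closed in \(X\).
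  In the first case \(X\) is reflexive, so a subsequence converges weakly to some \(\bu\in\mathcal{A}_M\), and Theorem~\ref{thm:lsc} shows that \(\bu\) is a minimizer.
  In the second case a subsequence converges in the norm of \(X\) to some \(\bu\in\mathcal{A}_M\), and we use the norm lower semicontinuity of \(E\) instead.
  The last assertion follows from~\eqref{eq:embedding}.
\end{proof}

\begin{remark}
  The almost everywhere convergence of \(\bD\bv_j\) used in Proposition~\ref{prop:sublevel} also shows that \(\bv\mapsto(\bv,\bD\bv)\) maps \(\NW\) isometrically onto a closed subspace of a product of \(L^p\)-spaces.
  For \(1<p<\infty\), the bounded closed convex set \(\mathcal{A}_M\) is therefore weakly sequentially compact in \(\NW\).
  Hence \(E\) in Theorem~\ref{thm:existence} may be replaced by any sequentially weakly lower semicontinuous functional on \(\NW\) with the same finiteness and coercivity properties.
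  This is the abstract formulation in~\cite[Theorem~5.7]{EP}.
\end{remark}

%=====================================================
\section{Concluding remarks and the exponent \texorpdfstring{\(p=1\)}{p=1}}
\label{sec:conclusion}

Separate convexity and norm lower semicontinuity do not by themselves imply weak lower semicontinuity.
The functional \((u,v)\mapsto|1-\langle u,v\rangle|\) on \(L^2\times L^2\), evaluated at \((e_j,e_j)\) for an orthonormal sequence \((e_j)\), is a counterexample.
What distinguishes the multiple integrals~\eqref{eq:J} is the uniform convergence~\eqref{eq:uniform}, and this is the only place where the product structure of \(\O^{m+1}\) plays an essential role.

The inequality~\eqref{eq:claim} involves only bounded integrands on its right-hand side, so it is insensitive to changes of the sequence on small sets.
As a consequence, \emph{the first case of Theorem~\ref{thm:existence} also holds for \(p=1\)}, an exponent not covered by~\cite[Corollary~5.8]{EP}.

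To see this, we use the subsequence splitting lemma~\cite[Section~5.2]{AK}: a bounded sequence \((\bu_j)\) in \(L^1\) has a subsequence for which \(\widetilde{\bu}_j=\chi_{\O\setminus A_j}\bu_j\) converges weakly in \(L^1\), for suitable measurable sets with \(|A_j|\to0\).
Apply it to a minimizing sequence in \(\mathcal{A}_M\), call the weak limit \(\bu\), and extract again so that \(\sum_j|A_j|<\infty\).
By Mazur's lemma, there are convex combinations of \(\widetilde{\bu}_n,\widetilde{\bu}_{n+1},\ldots\) that converge to \(\bu\) almost everywhere as \(n\to\infty\).
Almost every point lies in only finitely many \(A_j\), so the same combinations of \(\bu_n,\bu_{n+1},\ldots\) have the same limit.
Proposition~\ref{prop:sublevel} gives \(\bu\in\mathcal{A}_M\).
Finally, since \(w_\ell\le\min\{w,\ell\}\),
\[
  J_\ell(\widetilde{\bu}_j,\ldots,\widetilde{\bu}_j)\le E(\bu_j)+\ell(m+1)|\O|^m|A_j|,
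\]
and~\eqref{eq:claim} yields \(E(\bu)\le\inf_{\mathcal{A}}E\).

\end{document}
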